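\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cX}{\mathcal X}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\half}{\tfrac12}

\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A block symmetric Gauss-Seidel decomposition theorem with nonsmooth terms in all blocks and its applications}
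\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The block symmetric Gauss-Seidel (sGS) decomposition theorem of Li, Sun and Toh identifies one sGS cycle for a convex composite quadratic program with a proximal step, provided that only the first block is nonsmooth. We remove this restriction. For $\min\{\sum_{i=1}^s p_i(x_i)+\frac12\ip{x}{\cQ x}-\ip{b}{x}\}$ with arbitrary proper closed convex $p_i$, each cycle of the block sGS method, or of the block symmetric SOR method with any $\omega\in(0,2)$, exactly solves a proximal subproblem. Its proximal term is convex and lies below the quadratic term $\frac12\norm{x-\bar x}_\cT^2$ of the linear theory. From this we obtain an accelerated method, allowing inexact steps, whose error after $k$ exact cycles is at most $\norm{x^0-x^*}_\cT^2/(k+1)^2$, and we prove an exactly matching lower bound for the sGS case. We also obtain a convergent augmented Lagrangian method that uses one cycle per iteration. Both methods apply a cheap correction to the input of the cycle. We show that a correction is necessary: without it, both diverge geometrically on three-block problems.
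\end{abstract}

\section{Introduction}

A cycle of the block symmetric Gauss-Seidel (sGS) method minimizes a function over its blocks of variables, first in backward and then in forward order. Li, Sun and Toh \cite{LST} found that, for a convex quadratic function plus a nonsmooth function of the first block, such a cycle is an exact proximal step. Their theorem allows many blocks to be treated as one, and it is a standard tool in the design of multi-block algorithms \cite{HPR,CST,CSTZ,STY}. As noted in \cite{CST}, it no longer applies when a second block is nonsmooth. In this paper we prove a decomposition theorem for any number of nonsmooth blocks and work out its algorithmic consequences.

Let $\cX=\cX_1\times\cdots\times\cX_s$ be a product of $s\ge2$ Euclidean spaces. We consider
\begin{equation}\label{CCQP}
\mbox{(CCQP)}\qquad \min\Big\{F(x):=p(x)+\half\ip{x}{\cQ x}-\ip{b}{x}\ \Big|\ x\in\cX\Big\},\qquad p(x):=\sum_{i=1}^s p_i(x_i),
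\end{equation}
where every $p_i:\cX_i\to(-\infty,\infty]$ is proper, closed and convex. Write $\cQ=(Q_{ij})=\cU+\cD+\cU^*$, with $\cD$ block diagonal and $\cU$ strictly block upper triangular. If $\cD\succ0$ and $p_2=\cdots=p_s=0$, then \cite[Theorem 1]{LST} states that the cycle started at $\bar x$ solves
\begin{equation}\label{old}
\min_x\ \Big\{F(x)+\half\norm{x-\bar x}^2_{\cU\cD^{-1}\cU^*}\Big\}.
\end{equation}
With Nesterov's extrapolation this gives the error bound $2\norm{x^0-x^*}^2_{\cQ+\cU\cD^{-1}\cU^*}/(k+1)^2$ after $k$ cycles \cite[Proposition 2]{LST}. We shall work under the following weaker hypothesis.

\begin{assumption}\label{ass}
$\cQ\succeq0$, and $\cE={\rm diag}(E_1,\ldots,E_s)$ is a symmetric matrix with $2\cE\succ\cD$.
\end{assumption}

The matrix $\cE$ is a parameter of the method, and a valid one always exists. When $\cD\succ0$, the choice $\cE=\cD$ gives the sGS method, and $\cE=\cD/\omega$ with $\omega\in(0,2)$ gives the symmetric SOR (sSOR) method. Put
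\begin{equation}\label{split}
\cG:=2\cE-\cD\succ0,\qquad \cN:=\cD-\cE+\cU,\qquad \cT:=\cN\cG^{-1}\cN^*,\qquad\mbox{so that}\quad \cQ=\cG+\cN+\cN^*.
\end{equation}
For $\cE=\cD$ we have $\cG=\cD$, $\cN=\cU$ and $\cT=\cU\cD^{-1}\cU^*$. Our results are as follows.

First, we show that for arbitrary $p_1,\ldots,p_s$ the cycle exactly solves a problem of the form \eqref{old}, with the quadratic term replaced by an explicit convex function between $0$ and $\half\norm{x-\bar x}^2_\cT$ (Theorem \ref{thm:dec}). This contains the theorem of \cite{LST}, including its inexact form. It implies that nonsmooth terms never worsen the sharp linear rate of the sGS and sSOR methods.

Second, we give an accelerated method with one cycle per iteration and
\[
F(x^k)-F(x^*)\le\frac{\norm{x^0-x^*}^2_\cT}{4t_k^2}\le\frac{\norm{x^0-x^*}^2_\cT}{(k+1)^2},
\]
where $t_k$ is Nesterov's sequence (Theorem \ref{thm:acc}). Even for one nonsmooth block, this halves the bound of \cite{LST} and replaces $\cQ+\cT$ by $\cT$. For $\cE=\cD$, the constant $1/(4t_k^2)$ is the best possible among linear span methods, for every $k$ and $s$ (Proposition \ref{prop:lower}).

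Third, we obtain a convergent sGS based augmented Lagrangian method (ALM) for linearly constrained problems in which every block is nonsmooth (Theorem \ref{thm:alm}).

Fourth, we show that the literal extension of \cite{LST} is false. If the nonsmooth term is merely moved to the second of three blocks, then the accelerated method of \cite{LST} can diverge, and so can its ALM, for any prescribed step-length (Theorem \ref{thm:div}). Thus neither the nonquadratic proximal term nor a modification of these algorithms can be avoided.

For two nonsmooth blocks, acceleration is known: one block can be eliminated, after which alternating minimization is a proximal gradient method \cite{CP,STY}. For many blocks, Beck and Tetruashvili \cite{BT13} accelerated a cyclic method in the smooth case. Lin, Song and Diakonikolas \cite{LSD} treated the composite case by gradient extrapolation. Their bound is $5L\norm{x^0-x^*}^2/k^2$, where $L\ge\norm{\cQ}_2$ for \eqref{CCQP}. The proximal gradient methods FISTA \cite{BT09} and OptISTA \cite{JDR} have Euclidean bounds of the same type. We know of no earlier accelerated bound in the sGS metric for three or more nonsmooth blocks. The metric matters: on discrete obstacle problems with mesh size $h$, our method needs $O(h^{-1/2})$ cycles to halve the error, whereas the Euclidean bounds give $O(h^{-1})$.

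Several of our tools come from elsewhere. The use of a Fenchel--Young gap as an objective goes back to Brezis and Ekeland \cite{BE}, and Park \cite{Park} interpreted additive Schwarz methods through a nonquadratic proximal term. Our iterations are those of G\"uler's second method \cite{Guler} and of hybrid proximal methods \cite{BTB,MS,SS}. What is new is that a nonsmooth sGS cycle meets the requirements of these methods in the variable $\cN^*x$. The lower bound for pure proximal point methods is due to Jang, Das Gupta and Ryu \cite{JDR}. The divergence of the multi-block ADMM with a single sweep was shown in \cite{CHYY}, and He, Tao and Yuan \cite{HTY} restored convergence by a Gaussian back substitution. The example of \cite{CHYY} is linear, and on linear problems the sGS based ALM converges, so a different construction is needed here.

Section \ref{sec:dec} proves the decomposition theorem. Section \ref{sec:acc} treats the accelerated method and the lower bound, and section \ref{sec:alm} the ALM. The divergent examples are in section \ref{sec:div}. Section \ref{sec:sor} discusses the choice of $\cE$ and the sSOR method, and the last section lists what remains open.

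For $\cM\succeq0$ we write $\norm{x}_\cM^2=\ip{x}{\cM x}$. The spectral norm is $\norm{\cdot}_2$, the Fenchel conjugate of $\varphi$ is $\varphi^*$, and $F^*$ is the optimal value of \eqref{CCQP}.

\section{Derivation of the decomposition theorem for \eqref{CCQP}}\label{sec:dec}

A backward sweep depends on its starting point $\bar x$ only through $\cN^*\bar x$. It will be important to allow an arbitrary vector $u\in\cX$ in place of $\cN^*\bar x$. The \emph{cycle with input $u$} and error vectors $\delta',\delta\in\cX$ computes
\begin{align*}
x_i'&=(E_i+\partial p_i)^{-1}\big(b_i+\delta_i'-u_i-\textstyle\sum_{j>i}Q_{ij}x_j'\big),&& i=s,\ldots,1,\\
x_i^+&=(E_i+\partial p_i)^{-1}\big(b_i+\delta_i-(\cN x')_i-\textstyle\sum_{j<i}Q_{ji}^*x_j^+\big),&& i=1,\ldots,s.
\end{align*}
Since $E_i\succ0$, each step is a strongly convex minimization over one block. The cycle is \emph{exact} if $\delta'=\delta=0$. Otherwise $\delta'$ and $\delta$ are the residuals of approximate block minimizations. For $u=\cN^*\bar x$, the exact cycle starts at $\bar x$ and successively minimizes $F$ over each block, with the proximal term $\half\ip{d_i}{(E_i-Q_{ii})d_i}$ on the change $d_i$ of that block. Because $\cG+\cN=\cE+\cU$, the points $x'$ and $x^+$ are the unique solutions of
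\begin{align}
\gamma'&:=b+\delta'-u-(\cG+\cN)x'\ \in\ \partial p(x'),\label{back}\\
\gamma^+&:=b+\delta-\cN x'-(\cG+\cN^*)x^+\ \in\ \partial p(x^+).\label{forw}
\end{align}
Once the backward sweep is done, we define
\[
\varphi:=p+\half\norm{\cdot}_\cG^2,\qquad c:=b+\delta'-u-\cN x',\qquad
\Psi(\xi):=\varphi^*(c+\xi)-\varphi^*(c)-\ip{x'}{\xi}.
\]

\begin{theorem}[sGS decomposition]\label{thm:dec}
Let Assumption \ref{ass} hold, and put $v:=x^+-x'$ and $\tilde u:=u+\delta-\delta'$.

{\rm(a)} The function $\Psi$ is convex, differentiable and block separable, and $0\le\Psi(\xi)\le\half\norm{\xi}^2_{\cG^{-1}}$. The upper bound is attained in every block in which $p_i$ is affine.

{\rm(b)} The point $x^+$ is the unique solution of
\begin{equation}\label{sub}
\min_{x\in\cX}\ \big\{F(x)+\Psi(\tilde u-\cN^*x)-\ip{\delta}{x}\big\},
\end{equation}
and the optimal value is $F(x')-\ip{\delta}{x'}$.

{\rm(c)} It holds that
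\begin{equation}\label{hpe}
\cN v+\delta\in\partial F(x^+),\qquad \ip{v}{\tilde u-\cN^*x^+}\ge\norm{v}_\cG^2 .
\end{equation}
\end{theorem}

\begin{proof}
An inexact cycle for the data $(b,u)$ is an exact cycle for $(b+\delta,\tilde u)$, with the same vector $c$. We may therefore assume that $\delta=\delta'=0$.

(a) The function $\varphi$ is block separable and $1$-strongly convex for $\norm{\cdot}_\cG$. Hence $\varphi^*$ is finite, block separable and $1$-smooth for $\norm{\cdot}_{\cG^{-1}}$. Relation \eqref{back} says that $c\in\partial\varphi(x')$, that is, $x'=\nabla\varphi^*(c)$. So $\Psi$ is the error of the linearization of $\varphi^*$ at $c$, and (a) follows.

(b) By \eqref{split}, $F(x)=\varphi(x)+\ip{x}{\cN^*x-b}$. Let $\xi=u-\cN^*x$, so that $c+\xi=b-\cN x'-\cN^*x$. Then
\begin{align*}
F(x)&=\varphi(x)-\ip{x}{c+\xi}-\ip{x'}{\cN^*x},\\
F(x')&=\varphi(x')-\ip{x'}{c+u}=-\varphi^*(c)-\ip{x'}{u}.
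\end{align*}
Combining these with the definition of $\Psi$, we get
\[
F(x)+\Psi(u-\cN^*x)-F(x')=\varphi(x)+\varphi^*(c+\xi)-\ip{x}{c+\xi}.
\]
By the Fenchel--Young inequality, the right side is nonnegative, and it vanishes exactly when $c+\xi\in\partial\varphi(x)$. This inclusion is \eqref{forw}, whose only solution is $x^+$.

(c) From \eqref{forw} and \eqref{split}, $\cN v=\gamma^++\cQ x^+-b\in\partial F(x^+)$. Subtracting \eqref{back} from \eqref{forw} gives
\begin{equation}\label{diff}
\gamma^+-\gamma'=u-\cN^*x^+-\cG v .
\end{equation}
The inequality in \eqref{hpe} is thus $\ip{\gamma^+-\gamma'}{x^+-x'}\ge0$, which holds because $\partial p$ is monotone.
\end{proof}

To recover \cite[Theorem 1]{LST}, take $\cE=\cD$, $u=\cU^*\bar x$, $\delta_1=\delta_1'$ and $p_2=\cdots=p_s=0$. The first block of $\tilde u-\cU^*x$ is then zero, and by (a) the objective in \eqref{sub} equals, up to a constant,
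\[
F(x)+\half\norm{x-\bar x}_\cT^2-\ip{x}{\delta+\cU\cD^{-1}(\delta-\delta')} .
\]

For an exact cycle, \eqref{hpe} and the form of $F$ give, for all $x\in\cX$,
\begin{align}
F(x)&\ge F(x^+)+\ip{v}{\cN^*(x-x^+)}+\half\norm{x-x^+}_\cQ^2\label{subgr}\\
&\ge F(x^+)-\ip{v}{u-\cN^*x}+\norm{v}_\cG^2+\half\norm{x-x^+}_\cQ^2.\label{key}
\end{align}
Our first application concerns the plain method.

\begin{proposition}\label{prop:plain}
For the exact cycle with input $u=\cN^*\bar x$,
\[
F(x^+)\le F(x')\le\min_x\big\{F(x)+\half\norm{x-\bar x}_\cT^2\big\}.
\]
If $\cQ\succeq\mu\cT$ for some $\mu>0$, then $F(x^+)-F^*\le(1+\mu)^{-2}\,(F(\bar x)-F^*)$.
\end{proposition}

\begin{proof}
The first claim follows from Theorem \ref{thm:dec}(a),(b). For the second, \eqref{subgr} gives
\[
F(x)\ge F(x^+)+\ip{v}{\xi}+\tfrac\mu2\norm{\xi}^2_{\cG^{-1}},\qquad \xi=\cN^*(x-x^+).
\]
Minimizing the right side over all $\xi$ shows that $\norm{v}_\cG^2\ge2\mu(F(x^+)-F^*)$. For $x=\bar x$, \eqref{hpe} gives $\ip{v}{\xi}\ge\norm{v}_\cG^2$, and hence $\norm{\xi}_{\cG^{-1}}\ge\norm{v}_\cG$. Therefore
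\[
F(\bar x)-F(x^+)\ge(1+\tfrac\mu2)\norm{v}_\cG^2\ge(2\mu+\mu^2)(F(x^+)-F^*).\qedhere
\]
\end{proof}

The factor $(1+\mu)^{-2}$ is the exact rate for linear systems (cf.\ \cite{XZ}), so it cannot be lowered. Indeed, if $p=0$ and $\cQ(\bar x-x^*)=\mu\cT(\bar x-x^*)$, then $x^+-x^*=(\bar x-x^*)/(1+\mu)$.

\section{An optimal accelerated block sGS method for solving \eqref{CCQP}}\label{sec:acc}

By \eqref{diff}, the vectors $\cN^*x^+$ and $u-\cG v$ coincide exactly when the two sweeps produce the same subgradient of $p$. This is the case in the setting of \cite{LST}, but not in general. Inequality \eqref{key} suggests that the input should be moved along $-\cG v$. This is the correction used in our algorithms.

Let $t_0=0$ and $t_k=\half\big(1+\sqrt{1+4t_{k-1}^2}\big)$. Then $t_1=1$, $t_k^2-t_k=t_{k-1}^2$ and $t_k\ge(k+1)/2$ for $k\ge1$.

\bigskip
\noindent\fbox{\parbox{0.97\textwidth}{
{\bf Algorithm 1: An accelerated inexact block sGS method for \eqref{CCQP}.}\\[4pt]
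Choose $x^0\in{\rm dom}\,p$ and tolerances $\epsilon_k\ge0$, and set $\zeta^0=\cN^*x^0$. For $k=1,2,\ldots$:
\begin{description}
\item[Step 1.] Run one cycle with the input
\[
u^k=(1-t_k^{-1})\,\cN^*x^{k-1}+t_k^{-1}\zeta^{k-1}
\]
and with errors satisfying $\max\{\norm{\delta'}_{\cG^{-1}},\norm{\delta}_{\cG^{-1}}\}\le\epsilon_k/t_k$.
\item[Step 2.] Set $x^k=x^+$, $v^k=x^+-x'$ and $\zeta^k=\zeta^{k-1}-2t_k\cG v^k$.
\end{description}}}
\bigskip

The product $\cU^*x^k$ is formed during the forward sweep. Apart from the cycle, an iteration therefore involves only vector operations and block diagonal products.

\begin{theorem}\label{thm:acc}
Let Assumption \ref{ass} hold and let $x^*$ be any solution of \eqref{CCQP}. For all $k\ge1$,
\[
F(x^k)-F^*\le\frac{1}{4t_k^2}\Big(\norm{x^0-x^*}_\cT+10\sum_{j=1}^k\epsilon_j\Big)^2 .
\]
\end{theorem}

\begin{proof}
We treat exact cycles here and the error terms in the Appendix. Put
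\[
r_k=\norm{\zeta^k-\cN^*x^*}_{\cG^{-1}},\qquad V_k=4t_k^2(F(x^k)-F^*)+r_k^2,
\]
so that $V_0=\norm{x^0-x^*}_\cT^2$. Let $x=(1-t_k^{-1})x^{k-1}+t_k^{-1}x^*$. Then $t_k(u^k-\cN^*x)=\zeta^{k-1}-\cN^*x^*$, and \eqref{key} yields
\begin{equation}\label{step}
4t_k^2\big(F(x^k)-F(x)\big)\le4t_k\ip{v^k}{\zeta^{k-1}-\cN^*x^*}-4t_k^2\norm{v^k}_\cG^2=r_{k-1}^2-r_k^2 .
\end{equation}
By convexity, $t_k^2(F(x)-F^*)\le t_{k-1}^2(F(x^{k-1})-F^*)$. Hence $V_k\le V_{k-1}$.
\end{proof}

We next show that the constant is exact. Take $\cE=\cD$. In the exact algorithm, induction gives $u_1^k=\zeta_1^k=v_1^k=0$, since the two steps on the first block coincide when $u_1=0$. So $k$ iterations use $k$ minimizations over the first block.

Consider instances in which all $\cX_i$ are equal, $b=0$, and every $Q_{ij}$ is a multiple of the identity. A \emph{linear span method} started at $0$ maintains a subspace $\cV\subseteq\cX_1$, initially $\{0\}$. A step on block $i$ selects $c\in\cV$ and adjoins $(Q_{ii}+\partial p_i)^{-1}(c)$ to $\cV$. All blocks of the output must lie in $\cV$. Algorithm 1 and the methods of \cite{LST} for \eqref{CCQP}, run exactly, are of this type. The next result transfers the proximal point lower bound of \cite{JDR} to our setting, and we include a short proof.

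\begin{proposition}\label{prop:lower}
Let $s\ge2$, $k\ge1$, $\varepsilon>0$ and $\cE=\cD$. There is an instance with a solution $x^*\ne0$ such that the output $x$ of every linear span method with at most $k$ steps on the first block satisfies
\[
F(x)-F^*\ge\frac{\norm{x^*}_\cT^2}{4t_k^2+\varepsilon}=\frac{\norm{x^*}_{\cQ+\cT}^2}{4t_k^2+\varepsilon}.
\]
\end{proposition}

\begin{proof}
Define $H_1>\cdots>H_{k+1}=1$ by $H_{j+1}=(1-\frac1{2t_j})H_j$. Let $\alpha_j=\sqrt{H_j-H_{j+1}}$ for $j\le k$, and $\alpha_{k+1}=\varepsilon^{-1/2}$. With $\cX_i=\R^{k+1}$, take
\[
F(x)=p_1(x_1)+\half\norm{x_1-x_2}^2+\half\sum_{i\ge3}\norm{x_i}^2,\qquad
p_1(\xi)=\max\Big\{0,\ \max_{1\le j\le k+1}(H_j-\alpha_j\xi_j)\Big\}.
\]
Here $\norm{x}_\cT=\norm{x_1}$. The point with $x_1^*=x_2^*=(H_j/\alpha_j)_{j\le k+1}$ and all other blocks zero has $F(x^*)=0=F^*$ and $\cQ x^*=0$. For $j\le k$,
\[
H_j^2/\alpha_j^2=2t_jH_j=4t_j^2H_{j+1}-4t_{j-1}^2H_j ,
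\]
and summing gives $\norm{x^*}_\cT^2=4t_k^2+\varepsilon$.

Steps on the blocks $i\ge2$ do not enlarge $\cV$. Let $j\le k$, let $c\in{\rm span}\{e_1,\ldots,e_{j-1}\}$, and let $\xi=(I+\partial p_1)^{-1}(c)$. Then $\xi=c+\sum_l\lambda_l\alpha_le_l$, where $\lambda_l\ge0$, $\sum_l\lambda_l\le1$, and $\lambda_l>0$ only if the $l$th affine piece is active at $\xi$. In particular, $p_1(\xi)\ge H_j-\alpha_j^2=H_{j+1}$. If $\lambda_l>0$ for some $l>j$, then $p_1(\xi)=H_l-\lambda_l\alpha_l^2<H_{j+1}$, a contradiction. So $\xi\in{\rm span}\{e_1,\ldots,e_j\}$. After $k$ such steps the last coordinate of $x_1$ is still zero, and $F(x)\ge H_{k+1}=1$.
\end{proof}

The following remarks refer to exact cycles.

\begin{remark}[Linear convergence]\label{rem:restart}
Suppose that $F(x)-F^*\ge\frac\mu2\inf_{x^*}\norm{x-x^*}_\cT^2$ whenever $F(x)\le F(x^0)$, where $x^*$ ranges over the solutions. This holds if $\cQ\succeq\mu\cT$. By Theorem \ref{thm:acc}, restarting Algorithm 1 after every $\lceil2/\sqrt\mu\,\rceil$ cycles at least halves $F-F^*$ each time.
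\end{remark}

\begin{remark}[An accelerated Dykstra method]
The dual of projecting $z$ onto an intersection $C$ of closed convex sets $C_1,\ldots,C_s$ is to minimize $\sum_i\sigma_{C_i}(x_i)+\half\norm{z-\sum_ix_i}^2$, where $\sigma_{C_i}$ is the support function. With $\cE=\cD$, each block step is a projection onto one set. Let $x^0=0$ and let $x^*$ be a dual solution. Since $\half\norm{x-x^*}_\cQ^2\le F(x)-F^*$, we get
\[
\Big\|z-\sum_{i=1}^sx_i^k-\Pi_C(z)\Big\|^2\le\frac{2}{(k+1)^2}\sum_{j=1}^{s-1}\norm{x_1^*+\cdots+x_j^*}^2 .
\]
This extends the two-block acceleration of \cite{CP} to any number of sets.
\end{remark}

\begin{remark}[One nonsmooth step per block]\label{rem:one}
After the backward sweep, replace $p$ by its minorant $p(x')+\ip{\gamma'}{\cdot-x'}$, and call the new objective $\tilde F\le F$. This leaves \eqref{back} valid. The forward sweep becomes the triangular linear system $(\cG+\cN^*)\tilde v=u-\cN^*x'$, which resembles the back substitution of \cite{HTY}. Theorem \ref{thm:dec}(a),(b) gives $\tilde F(x'+\tilde v)=F(x')-\half\norm{\tilde v}_\cG^2$, and \eqref{key} for $\tilde F$ gives
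\[
F(x)\ge F(x')-\ip{\tilde v}{u-\cN^*x}+\half\norm{\tilde v}_\cG^2 .
\]
If Step 2 is changed to $x^k=x'$ and $\zeta^k=\zeta^{k-1}-t_k\cG\tilde v$, then the proof of Theorem \ref{thm:acc} yields $F(x^k)-F^*\le\norm{x^0-x^*}_\cT^2/(2t_k^2)$. Each $p_i$ is now used only once per iteration.
\end{remark}

\begin{remark}[Nonquadratic coupling]
Let $x^*$ minimize $\Phi=p+f$, where $f$ is convex and differentiable with $f(x)\le f(y)+\ip{\nabla f(y)}{x-y}+\half\norm{x-y}_\cQ^2$ for all $x,y$. Put $z^0=x^0$. In iteration $k$, let $y^k=(1-t_k^{-1})x^{k-1}+t_k^{-1}z^{k-1}$, run the cycle with $b=\cQ y^k-\nabla f(y^k)$, and set $z^k=z^{k-1}+t_k(x^k-y^k)$. Up to a constant, the objective of this cycle lies between $\Phi$ and $\Phi+\half\norm{\cdot-y^k}_\cQ^2$. Keeping the last term of \eqref{key}, we obtain \eqref{step} for $\Phi$ with $2\norm{z^{k-1}-x^*}_\cQ^2-2\norm{z^k-x^*}_\cQ^2$ added on the right. Hence
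\[
\Phi(x^k)-\Phi(x^*)\le\norm{x^0-x^*}^2_{\cT+2\cQ}\big/(4t_k^2).
\]
\end{remark}

\section{An application to the proximal ALM with nonsmooth terms in all blocks}\label{sec:alm}

Let $\cP\succeq0$ and let $\cA$ be a linear map. Consider
\begin{equation}\label{con}
\min\big\{p(x)+\half\ip{x}{\cP x}-\ip{g}{x}\ \big|\ \cA x=d\big\}.
\end{equation}
Up to a constant, its augmented Lagrangian function with penalty $\sigma>0$ and multiplier $y$ is the function $F$ in \eqref{CCQP} with $\cQ=\cP+\sigma\cA^*\cA$ and $b=g+\cA^*(\sigma d-y)$. Fix $\cE$ as in Assumption \ref{ass}, step-lengths $\alpha,\tau\in(0,2)$, and any $u^0,y^0$. For $k=0,1,\ldots$ we iterate as follows.
\begin{description}
\item[Step 1.] Run one exact cycle with $b=g+\cA^*(\sigma d-y^k)$ and input $u^k$. Set $x^{k+1}=x^+$, $v^k=x^+-x'$ and $\rho^k=\cA x^{k+1}-d$.
\item[Step 2.] Set $u^{k+1}=u^k-\alpha\cG v^k$ and $y^{k+1}=y^k+\tau\sigma\rho^k$.
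\end{description}
If $p_2=\cdots=p_s=0$, $\cE=\cD$, $\alpha=1$ and $u^0=\cU^*x^0$, then \eqref{diff} gives $u^k=\cU^*x^k$ for all $k$. In that case this is the proximal ALM of \cite[Section 5]{LST}.

\begin{theorem}\label{thm:alm}
Suppose that \eqref{con} has a KKT point. Then $\{x^k\}$ is bounded, all its accumulation points solve \eqref{con}, and $\{y^k\}$ converges to a Lagrange multiplier. Moreover, the KKT residuals $(\cN v^k,\rho^k)$ of the pairs $(x^{k+1},y^k+\sigma\rho^k)$ are square summable.
\end{theorem}

\begin{proof}
Let $(x^*,y^*)$ be a KKT point. By \eqref{hpe},
\begin{equation}\label{kkt}
\cN v^k\in\partial p(x^{k+1})+\cP x^{k+1}-g+\cA^*(y^k+\sigma\rho^k).
\end{equation}
Monotonicity of $\partial p+\cP$ gives $\ip{v^k}{\cN^*(x^{k+1}-x^*)}\ge\ip{y^k-y^*}{\rho^k}+\sigma\norm{\rho^k}^2$. Adding the inequality in \eqref{hpe}, we obtain
\[
\ip{v^k}{u^k-\cN^*x^*}-\ip{y^k-y^*}{\rho^k}\ge\norm{v^k}_\cG^2+\sigma\norm{\rho^k}^2 .
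\]
Consequently $\Lambda_k:=\alpha^{-1}\norm{u^k-\cN^*x^*}^2_{\cG^{-1}}+(\tau\sigma)^{-1}\norm{y^k-y^*}^2$ satisfies
\[
\Lambda_{k+1}\le\Lambda_k-(2-\alpha)\norm{v^k}_\cG^2-(2-\tau)\sigma\norm{\rho^k}^2 .
\]
This proves square summability and the boundedness of $(u^k,y^k)$. The cycle is a Lipschitz function of $(u^k,y^k)$, so $\{x^k\}$ is bounded too. By \eqref{kkt} and the closedness of the graph of $\partial p$, every accumulation point of $(x^{k+1},y^k)$ is a KKT point.

Finally, let $y$ and $\hat y$ be accumulation points of $\{y^k\}$. The KKT set is a Cartesian product, so $(x^*,y)$ and $(x^*,\hat y)$ both belong to it. The two corresponding sequences $\Lambda_k$ converge, and hence so does $\norm{y^k-y}^2-\norm{y^k-\hat y}^2$. Its limit equals both $-\norm{y-\hat y}^2$ and $\norm{y-\hat y}^2$, so $y=\hat y$.
\end{proof}

\section{Divergence of the uncorrected methods}\label{sec:div}

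Throughout this section $\cE=\cD$, and the \emph{cycle from $\bar x$} is the exact cycle with input $\cU^*\bar x$. We show that the two algorithms of \cite{LST} cannot be carried over unchanged to \eqref{CCQP} and \eqref{con}.

\begin{theorem}\label{thm:div}
In each of the following statements, $s=3$, $\cX=\R^2\times\R^4\times\R^2$, $\cD\succ0$, $p_1=p_3=0$, and $p_2$ is a finite convex function.

{\rm(a)} There are an instance of \eqref{CCQP} with solution $0$ and a point $x^0=\bar x^1$ with the following property. If $x^k$ is the result of the cycle from $\bar x^k$, and
\[
\bar x^{k+1}=x^k+\beta_k(x^k-x^{k-1}),\qquad\beta_k=(t_k-1)/t_{k+1},
\]
then $F(x^k)\to\infty$ geometrically.

{\rm(b)} For all $\sigma,\tau>0$, there are an instance of \eqref{con} with $\cP=0$ and KKT point $(0,0)$, and a pair $(x^0,y^0)$, with the following property. If $x^{k+1}$ is the result of the cycle from $x^k$ for the augmented Lagrangian function at $y^k$, and $y^{k+1}=y^k+\tau\sigma(\cA x^{k+1}-d)$, then $\norm{\cA x^k-d}\to\infty$ geometrically.
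\end{theorem}

In particular, no fixed positive semidefinite quadratic proximal term represents the cycle in (a). Otherwise the usual proof for FISTA \cite{BT09} would give $F(x^k)\to F^*$.

The idea is to construct a cycle that commutes with complex scalars and has a nonreal eigenvalue. Identify $\cX$ with $\C\times\C^2\times\C$, and let $(\xi|\xi')=\sum_j\xi_j\overline{\xi_j'}$, whose real part is the Euclidean inner product. For $\kappa\in\C$, put
\[
a_1=(\kappa,-1),\quad a_3=(0,1),\quad \cA x=x_1a_1+x_2+x_3a_3,\quad L(x;y)=p_2(x_2)+\half\norm{\cA x+y}^2 .
\]
The diagonal blocks of $\cQ=\cA^*\cA$ are positive definite.

\begin{lemma}\label{lem:eig}
Let $w\in\C\setminus\{0\}$, $\eta\in\C$ and $Y\ge X>0$ depend on a parameter $\varepsilon\downarrow0$, and let $\kappa=\eta Y+X$. Suppose that
\[
|\eta|\le1,\qquad w\to0,\qquad \frac{|w|^2}{XY}\to0,\qquad -\frac{Y\overline\kappa}{w}\to\frac32+\frac{\rm i}{4}.
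\]
Put $\hat x=(1,(-X,0),1)$ and $\hat y=((1-\eta)Y,0)$, so that $\cA\hat x=(\eta Y,0)$. For all small $\varepsilon$, there is a finite convex $p_2\ge0$ with $p_2(z\xi)=|z|^2p_2(\xi)$ such that, for every $z\in\C$, the cycle for $L(\cdot\,;z\hat y)$ from $z(1-w)\hat x$ ends at $z\hat x$.
\end{lemma}

\begin{proof}
Define
\[
m=XY,\qquad \lambda=1-\frac{|w|^2}{2m},\qquad \chi=\frac{Y+X-w\kappa}{\lambda Y+X},\qquad \nu=-w-(Y+X-X\chi)\overline\kappa .
\]
Then $\lambda\to1$. Since $|\kappa|\le Y+X$, we have $|\chi-1|\le(1-\lambda+|w|)/\lambda\to0$. Since $X\le Y$, it follows that $\nu/w\to\frac12+\frac{\rm i}4$. Next let
\[
a_2=(-X,0),\qquad\gamma=(-Y,w),\qquad a_2'=(-X\chi,-\nu),\qquad\gamma'=(-\lambda Y\chi,\nu).
\]
We have $(a_2|\gamma)=m$, and $m':=(a_2'|\gamma')=m\lambda|\chi|^2-|\nu|^2$ is real with $m'/m\to1$. Also $(a_2|\gamma')=m\lambda\overline\chi$ and $(a_2'|\gamma)=m\chi-\nu\overline w$. Therefore
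\begin{align*}
\frac{mm'-|(a_2|\gamma')|^2}{m|w|^2}&=\frac{\lambda|\chi|^2}{2}-\Big|\frac\nu w\Big|^2\ \to\ \frac3{16},\\
\frac{mm'-|(a_2'|\gamma)|^2}{m|w|^2}&=2\,{\rm Re}\frac{\overline\chi\nu}{w}-\frac{|\chi|^2}2-\Big|\frac\nu w\Big|^2-\frac{|\nu|^2}{m}\ \to\ \frac3{16}.
\end{align*}
For small $\varepsilon$, both quantities and $m'$ are positive. Set
\[
p_2(\xi)=\half\max\big\{|(\xi|\gamma)|^2/m,\ |(\xi|\gamma')|^2/m'\big\}.
\]
Only the first term is active at $a_2$, and only the second at $a_2'$. Hence $\nabla p_2(a_2)=\gamma$ and $\nabla p_2(a_2')=\gamma'$.

Because $L(zx;zy)=|z|^2L(x;y)$, it suffices to treat $z=1$. Starting from $(1-w)\hat x$, update the blocks as in the following table.
\[
\begin{array}{l|l|l}
\mbox{new block}&\cA x+\hat y\mbox{ after the update}&\mbox{optimality condition}\\ \hline
x_3=1-w&((1-w\eta)Y,\ 0)&(\cA x+\hat y\,|\,a_3)=0\\
x_2=a_2'&(\lambda Y\chi,\ -\nu)&\cA x+\hat y=-\nabla p_2(a_2')\\
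x_1=1&(Y+X-X\chi,\ -\nu-w)&(\cA x+\hat y\,|\,a_1)=0\\
x_2=a_2&(Y,\ -w)&\cA x+\hat y=-\nabla p_2(a_2)\\
x_3=1&(Y,\ 0)&(\cA x+\hat y\,|\,a_3)=0
\end{array}
\]
The second row uses the definition of $\chi$, and the third uses that of $\nu$. Each update is thus the unique block minimizer, and the cycle ends at $\hat x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div}]
(a) Apply Lemma \ref{lem:eig} with $\eta=1$, $X=Y=\varepsilon$ and $w=-2\varepsilon^2/(\frac32+\frac{\rm i}4)$. Then $\hat y=0$, and $F=L(\cdot\,;0)$ satisfies $F\ge0=F(0)$ and $F(\hat x)>0$. With $x^0=\hat x$ and $\varrho=1/(1-w)\notin\R$, we get $x^k=c_k\hat x$, where
\[
c_0=1,\qquad c_1=\varrho,\qquad c_{k+1}=\varrho\big((1+\beta_k)c_k-\beta_kc_{k-1}\big).
\]
Here $\beta_k\ge0$ and $\beta_k\to1$. The characteristic roots of the limiting recurrence are $1/(1\pm\sqrt w)$. The argument of $w$ is fixed and differs from $\pi$, so we can take ${\rm Re}\sqrt w$ to be a positive constant times $\varepsilon$. For small $\varepsilon$, this gives $|1-\sqrt w|<1<|1+\sqrt w|$.

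Choose $\xi$ with $\xi^2=\varrho$ and ${\rm Im}\,\xi>0$. The ratios $\theta_k=c_k/(\xi c_{k-1})$ satisfy $\theta_1=\xi$ and $\theta_{k+1}=(1+\beta_k)\xi-\beta_k/\theta_k$. By induction they are well defined, with ${\rm Im}\,\theta_k\ge{\rm Im}\,\xi>0$. We now use Poincar\'e's theorem \cite[Chapter 8]{Elaydi}: if the coefficients of a linear recurrence converge and the limiting characteristic roots have distinct moduli, then the successive ratios of any solution that is not eventually zero converge to one of these roots. Hence $\theta_k\to\theta$, where $\theta+1/\theta=2\xi$ and ${\rm Im}\,\theta>0$. Taking imaginary parts shows that $|\theta|>1$. The two roots are $\xi\theta$ and $\xi/\theta$, so $c_k/c_{k-1}$ tends to the larger one, $1/(1-\sqrt w)$. Thus $F(x^k)=|c_k|^2F(\hat x)$ grows geometrically.

(b) By multiplying $p_2$ and $y$ by $\sigma$, we may assume that $\sigma=1$. Take $g=0$ and $d=0$, and apply Lemma \ref{lem:eig} with
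\[
w=\varepsilon^2+{\rm i}\varepsilon,\qquad\eta=\frac{w}{w+\tau(1-w)},\qquad Y=\sqrt{3\tau/2},\qquad X=\frac{\varepsilon}{4Y}.
\]
Its hypotheses hold because $-Y^2\overline\eta/w\to\frac32$ and $-XY/w\to\frac{\rm i}4$. The choice of $\eta$ gives $\hat y+\tau\cA\hat x=\hat y/(1-w)$. Starting from $(x^0,y^0)=((1-w)\hat x,\hat y)$, we therefore have $(x^k,y^k)=(1-w)^{-k}(x^0,y^0)$. Since $|1-w|^2=1-\varepsilon^2+\varepsilon^4<1$ and $\cA x^0\ne0$, the claim follows.
\end{proof}

\section{The choice of $\cE$ and the block symmetric SOR method}\label{sec:sor}

The choice $\cE=\cD$ is not always good: the plain sGS method can be slower than the gradient method by a factor of order $s$ \cite{XXS}. This is one reason for allowing a general $\cE$. Write $\cE=\half\cD+\cM$ with $\cM\succ0$ block diagonal, and let $\overline\cU=\half\cD+\cU$. Then $\cG=2\cM$ and $\cN=\overline\cU-\cM$, so
\begin{equation}\label{Tform}
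\norm{x}_\cT^2=\half\Big(\norm{\overline\cU^*x}^2_{\cM^{-1}}+\norm{x}_\cM^2-\norm{x}_\cQ^2\Big).
\end{equation}

We first show that a suitable $\cE$ never loses more than a logarithmic factor against the Euclidean bounds. For $\cQ\ne0$, take $\cM=\norm{\overline\cU}_2I$. By \eqref{Tform}, $\cT\preceq\norm{\overline\cU}_2I$. Recursive bisection of $\{1,\ldots,s\}$ writes $\cU$ as a sum of $\lceil\log_2s\rceil$ matrices, each made of off-diagonal submatrices of $\cQ$ with disjoint rows and disjoint columns. These are also submatrices of $\cQ-\half\norm{\cQ}_2I$, so their norms are at most $\half\norm{\cQ}_2$. The exact Algorithm 1 therefore satisfies
\[
F(x^k)-F^*\le\frac{(1+\lceil\log_2s\rceil)\,\norm{\cQ}_2\,\norm{x^0-x^*}^2}{2(k+1)^2}.
\]

The gain, on the other hand, can be arbitrarily large. Let $\cQ$ be the $(2m+1)$-point Dirichlet Laplacian on the grid $\{1,\ldots,n\}^m$ in lexicographic order, with scalar blocks, $\cD=2mI$ and $h=1/(n+1)$. The $p_i$ are arbitrary. For indicator functions of intervals, \eqref{CCQP} is a discrete obstacle problem and the cycle is that of the projected sSOR method \cite{Mang}.

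We recall the classical estimates for this matrix (see \cite{Axelsson}). With $x$ extended by zero, $(\overline\cU^*x)_i=\sum_{l=1}^m(x_i-x_{i-e_l})$, so $\norm{\overline\cU^*x}^2_{\cD^{-1}}\le\half\norm{x}_\cQ^2$ by the Cauchy--Schwarz inequality. Also $\cQ\succeq2\vartheta^2\cD$, where $\vartheta=\sin(\pi h/2)\ge h$. Take $\cM=\vartheta\cD$, which corresponds to $\omega=2/(1+2\vartheta)$. Then \eqref{Tform} gives $\cQ\succeq2h\,\cT$. Proposition \ref{prop:plain} and Remark \ref{rem:restart} now yield the following result.

\begin{proposition}
For this $\cQ$ and $\omega$, and for all $b$ and $p_i$, each plain sSOR cycle multiplies $F-F^*$ by at most $(1+2h)^{-2}$. Algorithm 1 with exact cycles at least halves $F-F^*$ in $\lceil\sqrt{2/h}\,\rceil$ cycles.
\end{proposition}

The order $h^{-1/2}$ is that of the classical bound for the sSOR preconditioned conjugate gradient method on the linear problem \cite{Axelsson}. Here it holds from any starting point in ${\rm dom}\,p$, without identifying the active set.

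\section{Conclusion}

The block sGS decomposition theorem holds with nonsmooth terms in all blocks, once its quadratic proximal term is replaced by a smaller convex one. After a correction of the input of the cycle, the accelerated method and the proximal ALM also extend, the former with the optimal constant. Without a correction, both can diverge.

Three points are not settled here. In Theorem \ref{thm:alm}, convergence of the whole primal sequence follows when the solution is unique, but we have not proved it in general. The lower bound is proved only for $\cE=\cD$ and linear span methods. Finally, if every block may be minimized only once per iteration, a factor of two remains between Remark \ref{rem:one} and Proposition \ref{prop:lower}.

\section*{Appendix: The error terms in Theorem \ref{thm:acc}}

First consider an exact cycle. Fix $x\in{\rm dom}\,p$, and put $\xi=u-\cN^*x$ and $e=x-x^+$. By \eqref{split}, $\half\norm{z}_\cQ^2-\ip{z}{\cN z}=\half\norm{z}_\cG^2$ for all $z$. By \eqref{back}, $\cN^*x'-u\in\partial F(x')$. Hence
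\begin{align*}
F(x)-F(x')&\ge\ip{\cN^*x'-u}{x-x'}+\half\norm{x-x'}_\cQ^2\\
&=\half\norm{e+v}_\cG^2-\ip{\xi}{e+v}.
\end{align*}
Similarly, \eqref{subgr} at the point $x'$ gives $F(x')-F(x^+)\ge\half\norm{v}_\cG^2$. Adding these two inequalities and combining the result with \eqref{key}, we get
\begin{equation}\label{both}
F(x^+)-F(x)\le\ip{v}{\xi}-\norm{v}_\cG^2-\max\big\{0,\ \half\norm{e}_\cG^2-\ip{\xi-\cG v}{e}\big\}.
\end{equation}

Now let $\norm{\delta}_{\cG^{-1}},\norm{\delta'}_{\cG^{-1}}\le\eta$, and put $R=\norm{\xi-\cG v}_{\cG^{-1}}$. Then \eqref{both} holds with $F-\ip{\delta}{\cdot}$ in place of $F$, and with $\xi+\delta-\delta'$ in place of $\xi$. For $a,S\ge0$ we have
\[
\eta a-\max\{0,\ \half a^2-Sa\}\le2S\eta+\half\eta^2 .
\]
This is clear for $a\le2S$. For $a=2S+a'$ with $a'>0$, it follows from $\half a^2-Sa\ge\half a'^2$. Taking $a=\norm{e}_\cG$ and $S=R+2\eta$, we obtain
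\begin{equation}\label{inex}
F(x^+)-F(x)\le\ip{v}{\xi}-\norm{v}_\cG^2+2\eta\big(\norm{v}_\cG+R\big)+\tfrac92\eta^2 .
\end{equation}

Apply \eqref{inex} in iteration $k$, with $\eta=\epsilon_k/t_k$ and with $x$ as in the proof of Theorem \ref{thm:acc}. Since
\[
t_k\cG v^k=\half(\zeta^{k-1}-\zeta^k),\qquad t_k(\xi-\cG v^k)=\half(\zeta^{k-1}+\zeta^k)-\cN^*x^*,
\]
both $t_k\norm{v^k}_\cG$ and $t_kR$ are at most $\half(r_{k-1}+r_k)$. The argument of that proof now gives
\[
V_k\le V_{k-1}+8\epsilon_k(r_{k-1}+r_k)+18\epsilon_k^2 .
\]
Because $r_j\le\sqrt{V_j}$, it follows that
\[
\big(\sqrt{V_k}-4\epsilon_k\big)^2\le\big(\sqrt{V_{k-1}}+4\epsilon_k\big)^2+18\epsilon_k^2\le\big(\sqrt{V_{k-1}}+6\epsilon_k\big)^2 .
\]
Thus $\sqrt{V_k}\le\sqrt{V_{k-1}}+10\epsilon_k$, and summing over $k$ completes the proof. \qed

\end{document}
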